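\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bv}{\boldsymbol{v}}
\newcommand{\bw}{\boldsymbol{w}}
\newcommand{\bn}{\boldsymbol{n}}
\newcommand{\bs}{\boldsymbol{s}}
\newcommand{\bg}{\boldsymbol{g}}
\newcommand{\bj}{\boldsymbol{j}}
\newcommand{\bz}{\boldsymbol{0}}
\newcommand{\bphi}{\boldsymbol{\varphi}}
\newcommand{\bD}{\boldsymbol{\mathsf{D}}}
\newcommand{\bG}{\boldsymbol{\mathsf{G}}}
\newcommand{\cW}{\mathcal{W}}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator*{\esslimsup}{ess\,lim\,sup}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{Rem}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title[Existence for Kolmogorov's model: a short proof]{A short proof of large data existence for Kolmogorov's two-equation model of turbulence}
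\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Kolmogorov's model of turbulence, suitable weak solution, degenerate viscosity, threshold slip, cell averages}
\subjclass[2020]{35Q35, 35D30, 76F60}

\begin{abstract}
Bul\'{\i}\v{c}ek and M\'{a}lek showed that Kolmogorov's two-equation model of turbulence has a global suitable weak solution for large data in a bounded three-dimensional domain. Their theorem allows a degenerate eddy viscosity, mixed boundary conditions for the turbulent quantities and a non-monotone threshold slip law, and its proof goes through four nested limits. We prove it with a single limit. The viscosity and the production of turbulent energy are averaged over the same small space-time cells. This makes the production bounded, so that linear parabolic theory and Schauder's theorem solve the approximate problem. It also preserves the balance of total energy and the logarithmic estimate that controls the velocity gradient.
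\end{abstract}

\maketitle

\section{Introduction}

This paper gives a short and self-contained proof of the long-time and large-data existence theorem of Bul\'{\i}\v{c}ek and M\'{a}lek \cite[Theorem~1.1]{BM} for the model of turbulence introduced by Kolmogorov \cite{Ko}.

In this section we describe the problem, list the hypotheses, state the theorem, and compare the argument with earlier ones. Section~\ref{scheme} collects the classical tools, introduces the approximate problem and states two lemmas about it. These are proved in Section~\ref{aux}. The passage to the limit occupies Section~\ref{main}.

\subsection{Formulation of the problem}
Let $\Omega\subset\R^3$ be a bounded $\mathcal C^{1,1}$ domain with outer normal $\bn$, let $\Gamma\subset\partial\Omega$ be relatively open and let $T>0$. Put $Q_t:=(0,t)\times\Omega$, $Q:=Q_T$ and $\Sigma:=(0,T)\times\partial\Omega$. The unknowns are the mean velocity $\bv$, the pressure $p$, the turbulent energy $b$ and the frequency $\omega$. With $\mu:=b/\omega$ and $\bD\bv:=\frac12(\nabla\bv+\nabla\bv^T)$, the equations in $Q$ are\footnote{The material constants are set to one, as in \cite[Theorem~1.1]{BM}. Other positive values change only the constants in the estimates and the weight of $b$ in the total energy.}
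\begin{align}
\diver\bv=0,\qquad \partial_t\bv+\diver(\bv\otimes\bv)-\diver(\mu\bD\bv)&=-\nabla p,\label{eqv}\\
\partial_t\omega+\diver(\omega\bv)-\diver(\mu\nabla\omega)&=-\omega^2,\label{eqo}\\
\partial_tb+\diver(b\bv)-\diver(\mu\nabla b)&=-b\omega+\mu|\bD\bv|^2,\label{eqb}
\end{align}
and the initial values are $(\bv_0,b_0,\omega_0)$. We prescribe $b=b_\Gamma$, $\omega=\omega_\Gamma$ on $\Gamma$ and $\mu\nabla b\cdot\bn=\mu\nabla\omega\cdot\bn=0$ on the rest of $\partial\Omega$. On $\Sigma$ the velocity satisfies $\bv\cdot\bn=0$, and it is tied to the tangential part $\bs$ of $-\mu(\bD\bv)\bn$ by the threshold law
\begin{equation}\label{slip}
\begin{aligned}
|\bs|\le\sigma(t,x,b,b\omega)&\implies\bv=\bz,\\
|\bs|>\sigma(t,x,b,b\omega)&\implies\bs=\bg(t,x,b,b\omega,\bv).
\end{aligned}
\end{equation}

\subsection{Difficulties and the reformulation of \eqref{eqo} and \eqref{eqb}}
No positive lower bound on $b$ is available. As a result $\nabla\omega$ is not controlled, and the flux $\mu\nabla\omega$ is written as $\omega^{-1}\nabla(b\omega)-\nabla b$. Moreover, the production $\mu|\bD\bv|^2$ is only integrable, so \eqref{eqb} survives weak limits only as an inequality. It is therefore supplemented by the balance $\partial_tE-\diver\bj+b\omega=0$, where
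\begin{equation}\label{Ej}
E:=\tfrac12|\bv|^2+b,\qquad \bj:=\mu\nabla b+\mu(\bD\bv)\bv-(E+p)\bv .
\end{equation}
This notion of solution is that of \cite{BM}. The use of $E$ originates in \cite{FM,BFM}.

\subsection{Notation}
We write $\|\cdot\|_r$ and $\|\cdot\|_{1,r}$ for the norms of $L^r(\Omega)$ and $W^{1,r}(\Omega)$, and $(\cdot,\cdot)$, $(\cdot,\cdot)_{\partial\Omega}$ for the integral of a product over $\Omega$, $\partial\Omega$. The space $L^r_0(\Omega)$ consists of functions with zero mean, and
\begin{align*}
W^{1,r}_\Gamma&:=\{u\in W^{1,r}(\Omega):\ u=0\text{ on }\Gamma\},\\
W^{1,r}_{\bn}&:=\{\bv\in W^{1,r}(\Omega)^3:\ \bv\cdot\bn=0\text{ on }\partial\Omega\}.
\end{align*}
The solenoidal fields in $W^{1,2}_{\bn}$ form $W^{1,2}_{\bn,\diver}$, whose closure in $L^2(\Omega)^3$ is $L^2_{\bn,\diver}$. The duals of $W^{1,r}_\Gamma$, $W^{1,r}_{\bn}$ and $W^{1,r}_0(\Omega')$ are $W^{-1,r'}_\Gamma$, $W^{-1,r'}_{\bn}$ and $W^{-1,r'}_0(\Omega')$. The relation $\partial_tu=f$ in a dual $X^*$ means that $\frac{d}{dt}(u,\zeta)=\langle f,\zeta\rangle$ in $\mathcal D'(0,T)$ for all $\zeta\in X$. By $\mathcal M(0,T;X^*)$ we denote the $X^*$-valued measures of finite variation on $(0,T)$. If $\partial_tu$ is such a measure, $\langle\partial_tu,z\rangle$ is the integral of $z$ against it; here $z$ is taken bounded and Borel in time, and $z\ge0$ is meant for every time.

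A sequence is \emph{bounded in $L^{r-}$} if it is bounded in $L^q(Q)$ for each $q\in[1,r)$. Finally, $\mathcal E$ is the set of functions $b$, positive a.e.\ in $Q$, such that
\begin{gather*}
b,\ \ln b\in L^\infty(0,T;L^1(\Omega)),\qquad b-b_\Gamma\in L^1(0,T;W^{1,1}_\Gamma),\\
(1+b)^\alpha\in L^2(0,T;W^{1,2}(\Omega))\quad\text{for all }\alpha\in(0,1).
\end{gather*}

\subsection{Assumptions on the data}
Let $0<\omega_{\min}\le\omega_{\max}$, $0<b_{\min}\le b_{\max}$ and $\beta_\Gamma>\frac{16}5$ be constants. The initial data, and the boundary data extended to $Q$, satisfy
\begin{gather}
\bv_0\in L^2_{\bn,\diver},\qquad b_0>0,\quad b_0,\ln b_0\in L^1(\Omega),\qquad \omega_{\min}\le\omega_0\le\omega_{\max},\label{A1}\\
\begin{aligned}
b_\Gamma&\in L^2(0,T;W^{1,2}(\Omega))\cap W^{1,1}(0,T;L^1(\Omega)),& b_{\min}&\le b_\Gamma\le b_{\max},\\
\omega_\Gamma&\in L^{\beta_\Gamma}(0,T;W^{1,\beta_\Gamma}(\Omega))\cap W^{1,1}(0,T;L^1(\Omega)),& \omega_{\min}&\le\omega_\Gamma\le\omega_{\max}.
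\end{aligned}\label{A2}
\end{gather}
As in \cite{BM}, the slip law depends on $b$ and $\omega$ through the pair $y=(b,b\omega)$, which ranges over $Y:=\{(b,b\omega):b\ge0,\ \omega>0\}$. The maps $\sigma:\Sigma\times Y\to[0,\sigma_{\max}]$ and $\bg:\Sigma\times Y\times(\R^3\setminus\{\bz\})\to\R^3$, called $\sigma^*$ and $\bg^*$ there, are Carath\'eodory. We suppress their argument $(t,x)$. There are $C_g>0$ and $\beta_g>1$ such that, a.e.\ on $\Sigma$ and for all $y\in Y$ and $\bv\ne\bz$,
\begin{gather}
|\bg(y,\bv)|>\sigma(y),\qquad \lim_{(y',\bv')\to(y,\bz)}|\bg(y',\bv')|=\sigma(y),\label{A3}\\
\bg(y,\bv)\cdot\bv\ge-C_g,\qquad |\bg(y,\bv)|^{\beta_g}\le C_g\big(1+|\bg(y,\bv)\cdot\bv|+|\bv|^{\frac83}\big).\label{A4}
\end{gather}

\subsection{Main result}
Set
\[
\omega_*:=\omega_{\min}e^{-T\omega_{\max}},\qquad q_{\min}:=\min\{\beta_g,\tfrac{16}{11}\},\qquad \beta_{\min}:=\min\{\beta_g,\tfrac{80}{79}\}.
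\]

\begin{Theorem}[Bul\'{\i}\v{c}ek and M\'{a}lek]\label{TH}
Under the assumptions \eqref{A1}--\eqref{A4} there exists $(\bv,b,\omega,p,\bs)$ such that
\begin{gather*}
\bv\in L^\infty(0,T;L^2_{\bn,\diver})\cap L^2(0,T;W^{1,2}_{\bn,\diver}),\qquad b\in\mathcal E,\\
\omega_*\le\omega\le\omega_{\max},\qquad \bs\in L^{\beta_g}(\Sigma)^3,\qquad \bs\cdot\bv\in L^1(\Sigma),
\end{gather*}
and, with $\mu=b/\omega$ and $E,\bj$ given by \eqref{Ej},
\begin{align}
&\bv\in W^{1,q}(0,T;W^{-1,q}_{\bn})&&\text{for }q\in[1,q_{\min}),\label{Rv}\\
&\partial_tb\in\mathcal M(0,T;W^{-1,q}_\Gamma)&&\text{for }q\in[1,\tfrac87),\label{Rb}\\
&\partial_t\omega\in L^q(0,T;W^{-1,q}_\Gamma)&&\text{for }q\in[1,\tfrac{16}{11}),\label{Ro}\\
&b(\omega-\omega_\Gamma)\in L^q(0,T;W^{1,q}_\Gamma)&&\text{for }q\in[1,\tfrac{16}{11}),\label{Rbo}\\
&E\in W^{1,q}(0,T;W^{-1,q}_0(\Omega'))&&\text{for }q\in[1,\beta_{\min}),\ \Omega'\Subset\Omega.\label{RE}
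\end{align}
The pressure is $p=p_1+p_2+p_3$, where $p_1\in L^q(0,T;L^q_0(\Omega))$ for $q\in[1,\frac{16}{11})$ and
\[
p_2\in L^{\frac53}(0,T;L^{\frac53}_0(\Omega)),\qquad p_3\in L^{\beta_g}\big(0,T;L^{3\beta_g/2}_0(\Omega)\cap L^\infty_{loc}(\Omega)\big).
\]
The traces of $b$, $b\omega$, $\bv$ satisfy \eqref{slip} a.e.\ on $\Sigma$, and the following relations hold:
\begin{equation}\label{Wv}
\int_0^T\langle\partial_t\bv,\bphi\rangle+(\mu\bD\bv-\bv\otimes\bv,\nabla\bphi)+(\bs,\bphi)_{\partial\Omega}-(p,\diver\bphi)\,dt=0
\end{equation}
for all $\bphi\in L^\infty(0,T;W^{1,\infty}_{\bn})$;
\begin{equation}\label{Wo}
\int_0^T\langle\partial_t\omega,z\rangle+\Big(\frac{\nabla(b\omega)}{\omega}-\nabla b-\omega\bv,\nabla z\Big)+(\omega^2,z)\,dt=0
\end{equation}
for all $z\in L^\infty(0,T;W^{1,\infty}_\Gamma)$;
\begin{equation}\label{WE}
\int_0^T\langle\partial_tE,z\rangle+(\bj,\nabla z)+(b\omega,z)\,dt=0
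\end{equation}
for all $z\in L^\infty(0,T;\mathcal D(\Omega))$; and
\begin{equation}\label{Wb}
\langle\partial_tb,z\rangle+\int_0^T(\mu\nabla b-b\bv,\nabla z)+(b\omega,z)\,dt\ge\int_Q\mu|\bD\bv|^2z
\end{equation}
for all nonnegative $z\in\mathcal C([0,T];W^{1,\infty}_\Gamma)$. The initial data are attained:
\begin{equation}\label{init}
\lim_{t\to0+}\big(\|\bv(t)-\bv_0\|_2+\|\omega(t)-\omega_0\|_2+\|b(t)-b_0\|_1\big)=0.
\end{equation}

If $\beta_g>\frac87$, there is $\beta_1>1$ such that $E\in W^{1,\beta_1}(0,T;W^{-1,\beta_1}_0(\Omega))$ and $\partial_tE\in\mathcal M(0,T;W^{-1,\beta_1}_\Gamma)$. In this case \eqref{WE} holds for all $z\in L^\infty(0,T;W^{1,\infty}_0(\Omega))$, and
\begin{equation}\label{WE2}
\langle\partial_tE,z\rangle+\int_0^T(\bj,\nabla z)+(b\omega,z)+(\bs\cdot\bv,z)_{\partial\Omega}\,dt\le0
\end{equation}
for all nonnegative $z\in L^\infty(0,T;W^{1,\infty}_\Gamma)$.

If $\beta_g>\frac85$, then $E\in W^{1,\beta_2}(0,T;W^{-1,\beta_2}_\Gamma)$ for some $\beta_2>1$, and \eqref{WE2} is an equality.
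\end{Theorem}

\begin{Rem}
Three misprints in the statement in the arXiv version of \cite{BM} have been corrected in accordance with the proof given there. The exponent $e_{\min}$ is $\beta_{\min}$; the spaces $W^{1,\beta_i}$ contain $E$ rather than $\partial_tE$; and the boundary term in \eqref{WE2} has the sign dictated by \eqref{Wv}.
\end{Rem}

\begin{Rem}
In \cite{BM} the limit in \eqref{A3} is written simply as $\bv\to\bz$. It is applied in \cite[Section~4.3]{BM} to sequences along which $y$ varies as well, and we have stated it in the form in which it is used. This makes no difference if $\bg$ is independent of $y$, or if $\bg=\sigma\bv/|\bv|+\gamma\bv$ with $\gamma$ locally bounded in $(y,\bv)$. In general, a limit with $y$ frozen would not make \eqref{slip} stable even under pointwise convergence: take $\sigma=0$ and $\bg=\bv+|b-1|\,\bv/(|b-1|^2+|\bv|^2)$, and let $|b-1|=|\bv|\to0$. Under that weaker reading the proof below gives every assertion of the theorem except that, on the set where $\bv=\bz$, it bounds $|\bs|$ by $\limsup_{(y',\bv')\to(y,\bz)}|\bg(y',\bv')|$ in place of $\sigma(y)$.
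\end{Rem}

\subsection{History and motivation}
The proof in \cite{BM} truncates the viscosity and the convective term, and solves the truncated system through three nested Galerkin approximations. That system still has an $L^1$ source. Its solution thus requires a separate $L^1$ theory, including strong convergence of the dissipation, before the fourth and last limit can be taken.

Independently, Mielke and Naumann \cite{MN1,MN2} constructed weak solutions by means of an $r$-Laplacian regularization and pseudo-monotone operators. They treat the periodic problem with $b_0$ bounded away from zero, and obtain \eqref{eqb} with a defect measure instead of the local balance \eqref{WE}. Strong periodic solutions, for short times or under a smallness condition, are studied in \cite{KK1,KK2,CFS}. We know of no proof of Theorem~\ref{TH} other than the original one.

\subsection{Highlights}
Let $A$ denote averaging over small cells of $Q$. We use $\nu=A\mu$ as the viscosity in \eqref{eqv} and $F=A(\nu|\bD\bv|^2)$ as the production in \eqref{eqb}, and we leave the diffusivity $\mu$ of $b$ and $\omega$ unchanged. This has three consequences. First, $F$ is bounded, hence so is $b$, and no truncation of $\mu$ is needed. Second, the dissipated energy is only redistributed within each cell, so the balance of $E$ holds up to an error that vanishes in the limit. Third, the two averages compensate each other:
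\[
\int_Q\frac F\mu=\int_Q(A\mu)\,A\Big(\frac1\mu\Big)\,|\bD\bv|^2\ge\int_Q|\bD\bv|^2 .
\]
Testing the equation for $b$ with $1/b$ therefore still controls $\bD\bv$. A further saving comes from a single identity for a linear scalar equation (Lemma~\ref{Llin}). It gives the maximum principles, all estimates of $b$ and $\omega$, and the attainment of $b_0$ and $\omega_0$.

The other ingredients are known. From \cite{BM} we take the logarithmic estimate, the use of the product $b\omega$, the regularization of $\bg$ and the splitting of the pressure, for which see also \cite{BMR}; all of these are proved below. Smoothing the transporting velocity is Leray's device \cite{Le}. The functions $\psi_\lambda$ of Section~\ref{aux} come from the $L^1$ theory initiated by Boccardo and Gallou\"et \cite{BG}. The duality argument for the compactness of $\omega$, which replaces the Div--Curl lemma of \cite{BM}, is of the type found in \cite[Lemma~5.1]{Li} and \cite{Mo}.

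\section{Scheme of the proof of Theorem \ref{TH}}\label{scheme}

We solve one approximate problem, estimate its solution uniformly, and pass to the limit.

\subsection{Auxiliary results and inequalities}
Besides Schauder's fixed point theorem, the Sobolev and trace theorems and Korn's inequality $\|\bv\|_{1,2}\le C(\|\bv\|_2+\|\bD\bv\|_2)$, we use the following classical facts.

\emph{Lions' theorem} \cite[Chapter~XVIII]{DL}. Let $V\subset H$ be a dense continuous embedding of separable Hilbert spaces, and put $\cW(V):=L^2(0,T;V)\cap W^{1,2}(0,T;V^*)$. Then $\cW(V)\subset\mathcal C([0,T];H)$, and $\frac d{dt}(u,\tilde u)_H=\langle\partial_tu,\tilde u\rangle+\langle\partial_t\tilde u,u\rangle$ for $u,\tilde u\in\cW(V)$. Let $a(t;\cdot,\cdot)$ be bilinear forms on $V$, measurable in $t$, of norm at most $\Lambda$, with $a(t;u,u)\ge\Lambda^{-1}\|u\|_V^2-\Lambda\|u\|_H^2$. For $f\in L^2(0,T;V^*)$ and $u_0\in H$, the problem $\partial_tu+a(t;u,\cdot)=f$, $u(0)=u_0$ has a unique solution in $\cW(V)$, and
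\begin{equation}\label{lions}
\|u\|_{\cW(V)}\le C(\Lambda,T)\big(\|f\|_{L^2(0,T;V^*)}+\|u_0\|_H\big).
\end{equation}
For us $H$ is always the closure of $V$ in $L^2$.

\emph{The Aubin--Lions lemma} \cite[Corollary~4]{Si}. Let $X_0\Subset X\subset X_1$ be Banach spaces and $1\le q<\infty$. A sequence bounded in $L^q(0,T;X_0)$, with time derivatives bounded in $L^1(0,T;X_1)$, is relatively compact in $L^q(0,T;X)$.

\emph{The Neumann problem} \cite[Chapter~2]{Gr}. For $h\in L^r(\Omega)$, $1<r<\infty$, there is $\phi\in W^{2,r}(\Omega)$, unique up to a constant, with $\Delta\phi=h-|\Omega|^{-1}\int_\Omega h$ in $\Omega$ and $\nabla\phi\cdot\bn=0$ on $\partial\Omega$. The operator $\mathcal Nh:=\nabla\phi$ is bounded from $L^r(\Omega)$ to $W^{1,r}_{\bn}$.

H\"older's inequality and the embedding $W^{1,2}(\Omega)\subset L^6(\Omega)$ give
\begin{equation}\label{interp}
\|u\|_{8/3}^{8/3}\le C\|u\|_1^{2/3}\|u\|_{1,2}^2,\qquad \|u\|_{10/3}^{10/3}\le C\|u\|_2^{4/3}\|u\|_{1,2}^2 .
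\end{equation}
The trace theorem in $W^{1,1}(\Omega)$, applied to $|u|^r$ with $r>1$, gives
\begin{equation}\label{trace}
\int_\Sigma|u|^r\le C\int_Q|u|^{r-1}(|u|+|\nabla u|).
\end{equation}
In particular, if a sequence is bounded in $L^r(0,T;W^{1,r}(\Omega))$ and converges in $L^r(Q)$, its traces converge in $L^r(\Sigma)$. Finally, on a set of finite measure and for $1<q<\infty$,
\begin{equation}\label{prod}
\left.\begin{gathered}f^k\rightharpoonup f\text{ in }L^1,\quad h^k\to h\text{ a.e.},\\ f^kh^k\text{ bounded in }L^q\end{gathered}\right\}\implies f^kh^k\rightharpoonup fh\text{ in }L^q .
\end{equation}
Indeed, by Egorov's theorem $h$ is bounded and $h^k\to h$ uniformly outside a set of arbitrarily small measure, and this identifies every weak limit point.

\subsection{$k$-approximation}
Let $k\in\mathbb N$ be so large that $1/k\le b_{\min}\le b_{\max}\le k$. By \emph{cells} we mean the nonempty intersections of $Q$ with the open cubes of a grid of side $1/k$ in $\R^4$. For $f\in L^1(Q)$, let $A_kf$ be equal on each cell to the mean of $f$ over that cell. The operator $A_k$ preserves positivity and integrals, is a contraction in every $L^q(Q)$, and is bounded from $L^1(Q)$ to $L^\infty(Q)$. For $f\in L^1(Q)$, $z\in L^\infty(Q)$ and positive $h$ with $h,1/h\in L^\infty(Q)$,
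\begin{equation}\label{avg}
\int_Qz\,A_kf=\int_Qf\,A_kz,\qquad (A_kh)\,A_k(1/h)\ge1,
\end{equation}
the latter by the Cauchy--Schwarz inequality. As $k\to\infty$, we have $A_kz\to z$ in $L^\infty(Q)$ if $z\in\mathcal C(\overline Q)$, and hence in $L^1(Q)$ if $z\in L^1(Q)$.

Smooth compactly supported solenoidal fields are dense in $L^2_{\bn,\diver}$ \cite[Chapter~I, Theorem~1.4]{Te}. Fix an orthonormal basis consisting of such fields, and let $P_k$ be the orthogonal projection of $L^2(\Omega)^3$ onto the span of the first $k$ of them. Following \cite{BM}, put
\[
\bg^k(y,\bv):=\frac{\min\{1,k|\bv|\}}{1+k^{-1}|\bg(y,\bv)|}\,\bg(y,\bv),\qquad\bg^k(y,\bz):=\bz .
\]
This is a Carath\'eodory map with $|\bg^k|\le k$. It satisfies \eqref{A4}, because the scalar factor lies in $[0,1]$.

Let $b_0^k:=\min\{k,\max\{b_0,1/k\}\}$ and $\omega_0^k:=\omega_0$. Then $|\ln b_0^k|\le|\ln b_0|$ and $b_0^k\to b_0$ in $L^1(\Omega)$. Extend $b_\Gamma$ and $\omega_\Gamma$ in time by even reflections and mollify them in time at scale $1/k$. The resulting functions $b_\Gamma^k$, $\omega_\Gamma^k$ obey the pointwise bounds in \eqref{A2} and belong to
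\[
\mathcal L:=\{\ell\in L^2(0,T;W^{1,2}(\Omega)):\ \ell,\partial_t\ell\in L^\infty(Q)\}.
\]
They converge to $b_\Gamma$, $\omega_\Gamma$ in the spaces listed in \eqref{A2}, and so in $\mathcal C([0,T];L^1(\Omega))$.

\begin{Lem}\label{Lex}
There exist $\bv\in\cW(W^{1,2}_{\bn,\diver})$, $b\in b^k_\Gamma+\cW(W^{1,2}_\Gamma)$ and $\omega\in\omega^k_\Gamma+\cW(W^{1,2}_\Gamma)$, with initial values $\bv_0$, $b_0^k$, $\omega_0^k$ and with
\[
\omega_*\le\omega\le\omega_{\max},\qquad m_k:=k^{-1}e^{-T\omega_{\max}}\le b\le C(k),
\]
such that, for a.a.\ $t$ and all $\bphi\in W^{1,2}_{\bn,\diver}$, $\zeta\in W^{1,2}_\Gamma$,
\begin{align}
\langle\partial_t\bv,\bphi\rangle+(\nu\bD\bv-\bv\otimes\bw,\nabla\bphi)&=-(\bs,\bphi)_{\partial\Omega},\label{kv}\\
\langle\partial_t\omega,\zeta\rangle+(\mu\nabla\omega-\omega\bw,\nabla\zeta)&=-(\omega^2,\zeta),\label{ko}\\
\langle\partial_tb,\zeta\rangle+(\mu\nabla b-b\bw,\nabla\zeta)&=(F-\omega b,\zeta).\label{kb}
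\end{align}
Here $(\bv\otimes\bw,\nabla\bphi)=(\bv,(\bw\cdot\nabla)\bphi)$ and
\[
\mu=\frac b\omega,\quad \nu=A_k\mu,\quad F=A_k(\nu|\bD\bv|^2),\quad \bw=P_k\bv,\quad \bs=\bg^k(b,b\omega,\bv).
\]
\end{Lem}

\begin{Lem}\label{Lest}
These solutions satisfy, with constants independent of $k$,
\begin{gather}
\sup_{t}\big(\|\bv\|_2+\|b\|_1+\|\ln b\|_1\big)+\int_\Sigma|\bs\cdot\bv|\le C,\label{est1}\\
\int_Q\big(F+(1+\nu)|\bD\bv|^2+\mu|\nabla\omega|^2\big)\le C,\label{est2}\\
\int_Q\Big(\frac{|\nabla b|^2}{(1+b)^\lambda}+(1+b)^{\frac{8-4\lambda}3}\Big)\le C(\lambda)\qquad\text{for all }\lambda\in(0,1].\label{est3}
\end{gather}
\end{Lem}

\section{Proof of the auxiliary results}\label{aux}

\subsection{A linear scalar equation}
For $\lambda\in(0,1]$ let
\[
\psi_\lambda(r):=\big(1-(1+|r|)^{-\lambda}\big)\sgn r,\qquad\Psi_\lambda(r):=\int_0^r\psi_\lambda .
\]
Then $|\psi_\lambda|\le1$, $\psi_\lambda'(r)=\lambda(1+|r|)^{-1-\lambda}$, and
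\begin{equation}\label{Psi}
0\le\Psi_\lambda(r)\le|r|\le\delta+\Psi_\lambda(r)/\psi_\lambda(\delta)\qquad\text{for all }\delta>0.
\end{equation}

\begin{Lem}\label{Llin}
Let $\mu,c,f,\bw$ be bounded and measurable on $Q$, with $\inf\mu>0$, $0\le c\le\omega_{\max}$, $f\ge0$ and $\bw(t)\in L^2_{\bn,\diver}$. Let $u_0\in L^\infty(\Omega)$ and $u_\Gamma\in\mathcal L$ take values in $[a_0,a_1]\subset(0,\infty)$. There is a unique $u\in u_\Gamma+\cW(W^{1,2}_\Gamma)$ with $u(0)=u_0$ and
\begin{equation}\label{lin}
\langle\partial_tu,\zeta\rangle+(\mu\nabla u-u\bw,\nabla\zeta)=(f-cu,\zeta)\qquad\text{for all }\zeta\in W^{1,2}_\Gamma .
\end{equation}
It has the following properties for all $t\in[0,T]$.

{\rm(i)} Let $\ell\in\mathcal L$ and $\theta:=u-\ell$. Let $\psi=\Psi'$ be Lipschitz and piecewise $\mathcal C^1$, and vanish on a closed interval containing the values of $\theta$ on $(0,T)\times\Gamma$. Then
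\begin{equation}\label{ren}
\Big[\int_\Omega\Psi(\theta)\Big]_0^t+\int_{Q_t}\mu\psi'(\theta)\nabla u\cdot\nabla\theta=\int_{Q_t}(f-cu-\partial_t\ell-\bw\cdot\nabla\ell)\,\psi(\theta).
\end{equation}

{\rm(ii)} $a_0e^{-t\omega_{\max}}\le u(t)\le a_1+t\|f\|_{L^\infty(Q)}$.

{\rm(iii)} If $\ell\in\mathcal L$ equals $u_\Gamma$ on $(0,T)\times\Gamma$, then
\begin{equation}\label{key}
\int_\Omega\Psi_\lambda(u-\ell)(t)+\frac12\int_{Q_t}\mu\psi_\lambda'(u-\ell)|\nabla u|^2\le\|u_0-\ell(0)\|_1+\int_{Q_t}(f+R),
\end{equation}
where
\[
R:=\omega_{\max}|\ell|+|\partial_t\ell|+|\bw||\nabla\ell|+\frac{\mu|\nabla\ell|^2}{1+|u-\ell|}.
\]
\end{Lem}

\begin{proof}
Lions' theorem, applied to $u-u_\Gamma$, gives existence and uniqueness.

(i) Take $\zeta=\psi(\theta)$ in \eqref{lin}. The bounded field $\bw$ is orthogonal to gradients of $W^{1,1}$ functions, so
\[
-(u\bw,\nabla\psi(\theta))=(\bw\cdot\nabla u,\psi(\theta))=(\bw\cdot\nabla\ell,\psi(\theta)).
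\]
It remains to see that $\langle\partial_t\theta,\psi(\theta)\rangle=\frac d{dt}\int_\Omega\Psi(\theta)$. This holds for the time mollifications $\theta_\varepsilon$, whose values on $\Gamma$ lie in the same interval. It passes to the limit because, locally in time, $\partial_t\theta_\varepsilon\to\partial_t\theta$ in $L^2(W^{-1,2}_\Gamma)$ and $\psi(\theta_\varepsilon)\rightharpoonup\psi(\theta)$ in $L^2(W^{1,2}_\Gamma)$. We may integrate from $0$ to $t$ since $\theta\in\mathcal C([0,T];L^2(\Omega))$.

(ii) Use (i) with $\ell=a_1+t\|f\|_{L^\infty(Q)}$ and $\Psi(r)=\frac12\max\{r,0\}^2$, and then with $\ell=a_0e^{-t\omega_{\max}}$ and $\Psi(r)=\frac12\min\{r,0\}^2$. In both cases $\Psi(\theta(0))=0$ and the right-hand side of \eqref{ren} is nonpositive. In the second case this is because $cu\le\omega_{\max}\ell=-\partial_t\ell$ where $u<\ell$.

(iii) Use (i) with $\Psi=\Psi_\lambda$. We have $2\nabla u\cdot\nabla\theta\ge|\nabla u|^2-|\nabla\ell|^2$ and $\psi_\lambda'(\theta)\le(1+|\theta|)^{-1}$. The term $-cu\psi_\lambda(\theta)$ can be positive only where $0<u<\ell$, so it is at most $\omega_{\max}|\ell|$.
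\end{proof}

\subsection{Proof of Lemma~\ref{Lex}}
Equip the disjoint union $Q\cup\Sigma$ with the volume measure on $Q$ and the surface measure on $\Sigma$. For $M\ge k$, to be chosen, let $K$ be the closed convex set of those $(\bar\bv,\bar b,\bar\omega)\in L^2(Q\cup\Sigma)^5$ for which
\[
\|\bar\bv(t)\|_2\le M\ \text{ for a.a.\ }t,\qquad m_k\le\bar b\le M,\quad\omega_*\le\bar\omega\le\omega_{\max}\ \text{ a.e.\ on }Q\cup\Sigma .
\]
Given an element of $K$, put $\mu:=\bar b/\bar\omega$, $\nu:=A_k\mu$, $\bw:=P_k\bar\bv$ in $Q$, and $\bs:=\bg^k(\bar b,\bar b\bar\omega,\bar\bv)$ on $\Sigma$. With these bounded coefficients \eqref{kv} is linear, and $(\bv\otimes\bw,\nabla\bv)=0$. By Korn's inequality and Lions' theorem it has a unique solution with $\bv(0)=\bv_0$, and
\begin{equation}\label{energy}
\frac12\|\bv(t)\|_2^2+\int_{Q_t}\nu|\bD\bv|^2+\int_0^t(\bs,\bv)_{\partial\Omega}=\frac12\|\bv_0\|_2^2 .
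\end{equation}
Set $F:=A_k(\nu|\bD\bv|^2)$. Let $\omega$ and $b$ solve \eqref{lin} with $c=\bar\omega$ and with $(f,u_0,u_\Gamma)$ equal to $(0,\omega^k_0,\omega^k_\Gamma)$ and $(F,b^k_0,b^k_\Gamma)$, respectively. Define $\mathcal T(\bar\bv,\bar b,\bar\omega):=(\bv,b,\omega)$, the values on $\Sigma$ being the traces. A fixed point of $\mathcal T$ in $K$ is the required solution, so we check the hypotheses of Schauder's theorem.

\subsubsection{Invariance}
Since $|\bs|\le k$ and $\nu\ge m_k/\omega_{\max}$, the trace, Korn and Young inequalities give
\[
|(\bs,\bv)_{\partial\Omega}|\le\frac12\int_\Omega\nu|\bD\bv|^2+C(k)(1+\|\bv\|_2^2).
\]
By \eqref{energy} and Gronwall's lemma, $\sup_t\|\bv\|_2+\|F\|_{L^\infty(Q)}\le N$, where $N$ depends on $k$ and the data but not on $M$. Choose $M:=k+(1+T)N$. Lemma~\ref{Llin}(ii) then shows that $\mathcal T(K)\subset K$.

\subsubsection{Compactness}
By \eqref{lions}, the functions $\bv$, $b-b^k_\Gamma$ and $\omega-\omega^k_\Gamma$ are bounded in their spaces $\cW$, uniformly on $K$. The Aubin--Lions lemma and \eqref{trace} with $r=2$ show that $\mathcal T(K)$ is relatively compact.

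\subsubsection{Continuity}
Along a convergent sequence in $K$, the coefficients $\mu_n$, $\nu_n$, $\bw_n$, $\bs_n$, $\bar\omega_n$ are uniformly bounded and converge in measure. The difference $\bv_n-\bv$ vanishes initially and solves the $n$th linear equation with right-hand side
\[
\bphi\mapsto\big(\bv\otimes(\bw_n-\bw)-(\nu_n-\nu)\bD\bv,\nabla\bphi\big)-(\bs_n-\bs,\bphi)_{\partial\Omega}.
\]
This tends to zero in $L^2(0,T;(W^{1,2}_{\bn,\diver})^*)$ by dominated convergence. By \eqref{lions}, $\bv_n\to\bv$ in $\cW(W^{1,2}_{\bn,\diver})$, and so $F_n\to F$ in $L^\infty(Q)$. Likewise, for $u=b$ and $u=\omega$ the difference $u_n-u$ has the right-hand side
\[
\zeta\mapsto\big(u(\bw_n-\bw)-(\mu_n-\mu)\nabla u,\nabla\zeta\big)+\big(f_n-f-(\bar\omega_n-\bar\omega)u,\zeta\big),
\]
and it tends to zero in $\cW(W^{1,2}_\Gamma)$. Thus $\mathcal T$ is continuous. \qed

\subsection{Proof of Lemma~\ref{Lest}}
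Since $\bs\cdot\bv\ge-C_g$, the identity \eqref{energy} bounds $\sup_t\|\bv\|_2$, $\int_\Sigma|\bs\cdot\bv|$ and $\int_QF=\int_Q\nu|\bD\bv|^2$. Note also that $\|\bw\|_2\le\|\bv\|_2$.

\subsubsection{Large values of $b$}
Apply \eqref{key} with $u=b$ and $\ell=b^k_\Gamma$. For any $\ell$ we have
\begin{equation}\label{muell}
\frac{\mu}{1+|b-\ell|}\le\frac{1+|\ell|}{\omega_*},
\end{equation}
so $\int_QR\le C$ by \eqref{A2}. Where $b\ge b_{\min}$ we have $(1+b)^{-\lambda}\le C(\lambda)\mu\psi_\lambda'(b-\ell)$. In view of \eqref{Psi}, it follows that
\begin{equation}\label{large}
\sup_t\|b\|_1\le C,\qquad\int_{\{b\ge b_{\min}\}}\frac{|\nabla b|^2}{(1+b)^\lambda}\le C(\lambda).
\end{equation}

\subsubsection{Small values of $b$ and the velocity gradient}
Apply \eqref{ren} with $u=b$, $\ell=0$ and $\psi(r)=\min\{0,1/b_{\min}-1/r\}$ for $r\ge m_k$, extended as a constant for $r<m_k$. The primitive $\Psi\ge0$ that vanishes on $[b_{\min},\infty)$ differs from $\max\{0,\ln(b_{\min}/r)\}$ by at most one for $r\ge m_k$. Since $b|\psi(b)|\le1$,
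\[
\int_\Omega\Psi(b(t))+\int_{Q_t\cap\{b<b_{\min}\}}\frac{|\nabla b|^2}{\omega b}+\int_{Q_t}F|\psi(b)|\le\int_\Omega\Psi(b_0^k)+\omega_{\max}|Q|\le C.
\]
Together with \eqref{large}, this bounds $\sup_t\|\ln b\|_1$ and the first term in \eqref{est3}. By Poincar\'e's inequality, $(1+b)^{1-\lambda/2}$ is then bounded in $L^\infty(0,T;L^1(\Omega))\cap L^2(0,T;W^{1,2}(\Omega))$, and \eqref{interp} bounds the second term. Furthermore $1/b\le|\psi(b)|+1/b_{\min}$, so \eqref{avg} gives
\[
\int_Q|\bD\bv|^2\le\int_Q\nu|\bD\bv|^2A_k\Big(\frac1\mu\Big)=\int_Q\frac F\mu\le\omega_{\max}\int_QF\Big(|\psi(b)|+\frac1{b_{\min}}\Big)\le C.
\]

\subsubsection{The frequency}
By \eqref{est3}, $\mu$ is bounded in $L^{\frac83-}$. As $\frac38+\frac2{\beta_\Gamma}<1$,
\begin{equation}\label{muom}
\mu\,(1+|\nabla\omega^k_\Gamma|^2)\quad\text{is bounded in }L^r(Q)\text{ for some }r>1.
\end{equation}
Apply \eqref{key} with $u=\omega$, $\ell=\omega^k_\Gamma$ and $\lambda=1$. Again $\int_QR\le C$, while $\psi_1'(\omega-\ell)\ge(1+\omega_{\max})^{-2}$. Hence $\int_Q\mu|\nabla\omega|^2\le C$. \qed

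\section{Proof of the main theorem}\label{main}

From now on the functions in Lemma~\ref{Lex} carry the superscript $k$. It is enough to consider exponents $q>1$.

\subsection{Reconstruction of the pressure}
For a tensor field $\bG$ in $\Omega$ and a vector field $\bs$ on $\partial\Omega$, define functions $\Pi\bG$ and $\Pi_\partial\bs$ in $\Omega$ by duality:
\[
(\Pi\bG,h):=(\bG,\nabla\mathcal Nh),\qquad(\Pi_\partial\bs,h):=(\bs,\mathcal Nh)_{\partial\Omega}.
\]
They have zero mean because $\mathcal N1=\bz$. For $1<q<\infty$ and $\Omega'\Subset\Omega$, the linear operators
\begin{equation}\label{Pi}
\Pi:L^q(\Omega)^{3\times3}\to L^q_0(\Omega),\qquad\Pi_\partial:L^q(\partial\Omega)^3\to L_0^{3q/2}(\Omega)\cap L^\infty(\Omega')
\end{equation}
are bounded. For $\Pi$ this is immediate. For $\Pi_\partial$, the first bound holds because functions in $W^{1,(3q/2)'}(\Omega)$ have traces in $L^{q'}(\partial\Omega)$. The second follows since $\Pi_\partial\bs$ is harmonic, as the choice $h=\Delta\phi$ with $\phi\in\mathcal D(\Omega)$ shows. Put
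\[
\bG^k:=\nu^k\bD\bv^k-\bv^k\otimes\bw^k,\qquad p_3^k:=\Pi_\partial\bs^k,\qquad p^k:=\Pi\bG^k+p_3^k\in L^2(Q).
\]
If $\bphi\in W^{1,2}_{\bn}$, then $\bphi-\mathcal N\diver\bphi$ is admissible in \eqref{kv}, and the gradient $\mathcal N\diver\bphi$ is orthogonal to $\bv^k$. Therefore
\begin{equation}\label{kp}
\frac d{dt}(\bv^k,\bphi)+(\bG^k,\nabla\bphi)+(\bs^k,\bphi)_{\partial\Omega}=(p^k,\diver\bphi)\qquad\text{for all }\bphi\in W^{1,2}_{\bn},
\end{equation}
and in particular $\bv^k\in\cW(W^{1,2}_{\bn})$.

Let $\zeta\in W^{1,r}_\Gamma$ with $r>3$. Multiplication by $\zeta$ is bounded on $W^{1,2}_{\bn}$, so we may test \eqref{kp} with $\zeta\bv^k$. We have
\[
\langle\partial_t\bv^k,\zeta\bv^k\rangle=\tfrac12\tfrac d{dt}(|\bv^k|^2,\zeta),\qquad(\bv^k\otimes\bw^k,\nabla(\zeta\bv^k))=\tfrac12(|\bv^k|^2\bw^k,\nabla\zeta).
\]
Adding \eqref{kb}, we obtain for $E^k:=\frac12|\bv^k|^2+b^k$ the balance
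\begin{equation}\label{kE}
\begin{split}
\frac d{dt}(E^k,\zeta)+(\bj_0^k-p_3^k\bv^k,\nabla\zeta)+(b^k\omega^k,\zeta)&+(\bs^k\cdot\bv^k,\zeta)_{\partial\Omega}\\
&=(F^k-\nu^k|\bD\bv^k|^2,\zeta),
\end{split}
\end{equation}
where $\bj_0^k:=\mu^k\nabla b^k+\nu^k(\bD\bv^k)\bv^k-E^k\bw^k-(\Pi\bG^k)\bv^k$.

\subsection{Uniform estimates}\label{unif}
By Lemma~\ref{Lest} and Korn's inequality, $\bv^k$ is bounded in $L^2(0,T;W^{1,2}_{\bn,\diver})$, and $\bv^k,\bw^k$ are bounded in $L^\infty(0,T;L^2_{\bn,\diver})$. Next, \eqref{interp} bounds $\bv^k$ in $L^{10/3}(Q)$, \eqref{trace} bounds it in $L^{8/3}(\Sigma)$, and \eqref{A4} bounds $\bs^k$ in $L^{\beta_g}(\Sigma)$. We also have the following bounds:
\begin{align}
&b^k,\ \mu^k,\ \nu^k\ \text{ in }L^{\frac83-},\qquad\nabla b^k\ \text{ in }L^{2-},\qquad\mu^k\nabla b^k,\ b^k\bw^k\ \text{ in }L^{\frac87-},\label{B1}\\
&\nu^k\bD\bv^k,\ \mu^k\nabla\omega^k,\ \nabla(b^k\omega^k),\ \nabla(b^k\omega_\Gamma^k),\ \bv^k\otimes\bw^k,\ \Pi\bG^k\ \text{ in }L^{\frac{16}{11}-},\label{B2}\\
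&\bj_0^k\ \text{ in }L^{\frac{80}{79}-}.\label{B3}
\end{align}
Here \eqref{B1} follows from \eqref{est3} with small $\lambda$ and H\"older's inequality, as $\frac38+\frac12=\frac78$. The first two sequences in \eqref{B2} are products of $\sqrt{\nu^k}$ or $\sqrt{\mu^k}$ with a sequence bounded in $L^2(Q)$, and $\frac3{16}+\frac12=\frac{11}{16}$. For the next two, use $\nabla(b^k\omega^k)=\omega^k(\nabla b^k+\mu^k\nabla\omega^k)$ and $\frac38+\frac1{\beta_\Gamma}<\frac{11}{16}$. The product $\bv^k\otimes\bw^k$ is bounded in $L^2(0,T;L^{3/2}(\Omega))$, and \eqref{Pi} takes care of $\Pi\bG^k$. Finally, \eqref{B3} follows from \eqref{B1}, \eqref{B2} and $\frac{11}{16}+\frac3{10}=\frac{79}{80}$.

Two terms of \eqref{kE} depend on $\beta_g$. By \eqref{Pi}, $p_3^k\bv^k$ is always bounded in $L^{\beta_g}(0,T;L^2(\Omega'))$ for $\Omega'\Subset\Omega$. Since $\|\bv^k\|_{12/5}^8\le\|\bv^k\|_2^6\|\bv^k\|_6^2$, the sequence $\bv^k$ is bounded in $L^8(0,T;L^{12/5}(\Omega))$. Each of the inequalities $\frac1{\beta_g}+\frac18<1$ and $\frac2{3\beta_g}+\frac5{12}<1$ means $\beta_g>\frac87$, and $\frac1{\beta_g}+\frac38<1$ means $\beta_g>\frac85$. Hence
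\begin{align}
\beta_g>\tfrac87&\implies p_3^k\bv^k\text{ is bounded in }L^{\beta_1}(Q)\text{ for some }\beta_1\in(1,\tfrac{80}{79}),\label{B4}\\
\beta_g>\tfrac85&\implies\bs^k\cdot\bv^k\text{ is bounded in }L^{\beta_2}(\Sigma)\text{ for some }\beta_2\in(1,\beta_1].\label{B5}
\end{align}

The equations \eqref{kp}, \eqref{ko} and \eqref{kb} now bound $\partial_t\bv^k$ in $L^q(0,T;W^{-1,q}_{\bn})$ for $q<q_{\min}$, $\partial_t\omega^k$ in $L^q(0,T;W^{-1,q}_\Gamma)$ for $q<\frac{16}{11}$, and $\partial_tb^k$ in $L^1(0,T;W^{-1,q}_\Gamma)$ for $q<\frac87$.

\subsection{The limit $k\to\infty$}
We pass to subsequences without further mention.

\subsubsection{Compactness}
By the Aubin--Lions lemma, $\bv^k\to\bv$ in $L^2(Q)$ and $b^k\to b$ in $L^{4/3}(Q)$, and both converge a.e. Fatou's lemma and \eqref{est1} give $b,\ln b\in L^\infty(0,T;L^1(\Omega))$, so $b>0$ a.e. The bounds on the time derivatives make $\bv^k$ and $\omega^k$ equicontinuous in time when tested with elements of $\mathcal D(\Omega)$. By the Arzel\`a--Ascoli theorem,
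\begin{equation}\label{Cw}
\bv^k(t)\rightharpoonup\bv(t),\qquad\omega^k(t)\rightharpoonup\omega(t)\qquad\text{in }L^2(\Omega)\text{ for every }t\in[0,T],
\end{equation}
with weakly continuous limits. In particular $\omega^k\rightharpoonup^*\omega$ in $L^\infty(Q)$ and $\omega_*\le\omega\le\omega_{\max}$.

Since $W^{1,4/3}(\Omega)\Subset L^2(\Omega)$, \eqref{Cw} and dominated convergence give $\omega^k\to\omega$ in $L^4(0,T;(W^{1,4/3}(\Omega))^*)$. By \eqref{B2}, $b^k\omega^k$ is bounded in $L^{4/3}(0,T;W^{1,4/3}(\Omega))$, and $b^k\omega\to b\omega$ in $L^1(Q)$. Hence
\[
\int_Qb^k|\omega^k-\omega|^2=\int_Qb^k\omega^k(\omega^k-\omega)-\int_Qb^k\omega\,(\omega^k-\omega)\to0 .
\]
As $b^k\to b>0$ a.e., we get $\omega^k\to\omega$ a.e. Thus $b^k\omega^k\to b\omega$ and $\mu^k\to\mu:=b/\omega$ in $L^{4/3}(Q)$ and a.e. The operators $A_k$ on $L^1(Q)$ and $P_k$ on $L^2_{\bn,\diver}$ are contractions that converge strongly to the identity. Therefore $\nu^k\to\mu$ in $L^1(Q)$ and $\bw^k\to\bv$ in $L^2(Q)$, and both converge a.e.

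The sequences $b^k-b^k_\Gamma$ and $b^k(\omega^k-\omega^k_\Gamma)$ are bounded in $L^q(0,T;W^{1,q}_\Gamma)$ for $q<\frac{16}{11}$. By \eqref{est3}, $(1+b^k)^\alpha$ is bounded in $L^2(0,T;W^{1,2}(\Omega))$ for $\alpha\in(0,1)$. These bounds, like those on $\bv^k$, pass to the limit, and we obtain $b\in\mathcal E$ and \eqref{Rbo}.

\subsubsection{The slip law}
By \eqref{trace} with $r=\frac43$, the traces of $\bv^k$ and $y^k:=(b^k,b^k\omega^k)$ converge a.e.\ on $\Sigma$ to those of $\bv$ and $y:=(b,b\omega)$. All $y^k$, and hence $y$, lie in the closed cone $\{(a,a\varpi):a\ge0,\ \omega_*\le\varpi\le\omega_{\max}\}\subset Y$. Let $\bs$ be the weak limit of $\bs^k$ in $L^{\beta_g}(\Sigma)$.

On $\{\bv\ne\bz\}$ we have $\bs^k\to\bg(y,\bv)$ a.e., so there $\bs=\bg(y,\bv)$ and $|\bs|>\sigma(y)$. On $\{\bv=\bz\}$, \eqref{A3} shows that $\max\{|\bs^k|-\sigma(y),0\}\to0$ a.e., and thus in $L^1$ by Vitali's theorem. Convexity yields $|\bs|\le\sigma(y)$ there. This proves \eqref{slip}.

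On both sets $\bs^k\cdot\bv^k\to\bs\cdot\bv$ a.e. Let the measure $\mathfrak n$ on $\overline\Sigma$ be the weak$^*$ limit of $\bs^k\cdot\bv^k$. Since $\bs^k\cdot\bv^k\ge-C_g$, Fatou's lemma gives
\begin{equation}\label{nn}
\bs\cdot\bv\in L^1(\Sigma),\qquad\mathfrak n\ge\bs\cdot\bv\,dS\,dt .
\end{equation}
If $\beta_g>\frac85$, then \eqref{B5} shows that $\bs\cdot\bv\in L^{\beta_2}(\Sigma)$ and that equality holds in \eqref{nn}.

\subsubsection{The equations for $\bv$ and $\omega$}
By \eqref{prod} and \eqref{B2},
\[
\bG^k\rightharpoonup\mu\bD\bv-\bv\otimes\bv,\qquad\mu^k\nabla\omega^k=\frac{\nabla(b^k\omega^k)}{\omega^k}-\nabla b^k\rightharpoonup\frac{\nabla(b\omega)}\omega-\nabla b
\]
in $L^q(Q)$ for $q<\frac{16}{11}$. Define
\[
p_1:=\Pi(\mu\bD\bv),\qquad p_2:=-\Pi(\bv\otimes\bv),\qquad p_3:=\Pi_\partial\bs .
\]
By \eqref{Pi} these functions lie in the asserted spaces, and $\Pi\bG^k\rightharpoonup p_1+p_2$, $p_3^k\rightharpoonup p_3$. Letting $k\to\infty$ in \eqref{kp} and \eqref{ko}, we obtain \eqref{Rv}, \eqref{Ro}, \eqref{Wv} and \eqref{Wo}.

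\subsubsection{The relations for $b$ and $E$}
For every $z\in\mathcal C(\overline Q)$, \eqref{avg} and \eqref{est2} give
\begin{equation}\label{cancel}
\int_Q(F^k-\nu^k|\bD\bv^k|^2)\,z=\int_Q\nu^k|\bD\bv^k|^2(A_kz-z)\to0 .
\end{equation}
Let the measure $\mathfrak m$ on $\overline Q$ be the weak$^*$ limit of $F^k$. By \eqref{prod}, $\sqrt{\nu^k}\,\bD\bv^k\rightharpoonup\sqrt\mu\,\bD\bv$ in $L^2(Q)$. So \eqref{cancel} and weak lower semicontinuity imply $\mathfrak m\ge\mu|\bD\bv|^2\,dx\,dt$.

We restrict $\mathfrak m$ and $\mathfrak n$ to $0<t<T$. For $q'>3$ we have $W^{1,q'}_\Gamma\subset\mathcal C(\overline\Omega)$, so both define elements of $\mathcal M(0,T;W^{-1,q}_\Gamma)$. Multiply \eqref{kb} by $\eta\in\mathcal D(0,T)$, where $\zeta\in W^{1,q'}_\Gamma$ and $q<\frac87$, and integrate in time. By \eqref{prod} and \eqref{B1}, the limit is
\[
\langle\partial_tb,z\rangle+\int_0^T(\mu\nabla b-b\bv,\nabla z)+(b\omega,z)\,dt=\int z\,d\mathfrak m,\qquad z=\eta\zeta .
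\]
This identifies $\partial_tb$ as the measure in \eqref{Rb}. Being an equality of measures, it holds for all $z\in\mathcal C([0,T];W^{1,\infty}_\Gamma)$, and \eqref{Wb} follows.

We treat \eqref{kE} in the same way. Its right-hand side disappears by \eqref{cancel}. By \eqref{prod} and Subsection~\ref{unif}, $\bj_0^k-p_3^k\bv^k\rightharpoonup\bj$ in $L^q((0,T)\times\Omega')$ for $q<\beta_{\min}$ and $\Omega'\Subset\Omega$. Thus
\begin{equation}\label{limE}
\langle\partial_tE,z\rangle+\int_0^T(\bj,\nabla z)+(b\omega,z)\,dt+\int z\,d\mathfrak n=0,\qquad z=\eta\zeta,
\end{equation}
for $\zeta\in W^{1,q'}_0(\Omega')$. The last term vanishes for such $\zeta$, and we obtain \eqref{RE} and \eqref{WE}.

If $\beta_g>\frac87$, the fluxes converge weakly in $L^{\beta_1}(Q)$ by \eqref{B3} and \eqref{B4}. Then \eqref{limE} holds for all $\zeta\in W^{1,\beta_1'}_\Gamma$, that is, as an equality in $\mathcal M(0,T;W^{-1,\beta_1}_\Gamma)$. Together with \eqref{nn} it gives \eqref{WE2}. The measure $\mathfrak n$ does not act on functions that vanish on $\partial\Omega$, so $E\in W^{1,\beta_1}(0,T;W^{-1,\beta_1}_0(\Omega))$ and \eqref{WE} extends as claimed. If $\beta_g>\frac85$, then $\mathfrak n$ has the density $\bs\cdot\bv\in L^{\beta_2}(\Sigma)$. In this case \eqref{limE} gives $E\in W^{1,\beta_2}(0,T;W^{-1,\beta_2}_\Gamma)$ and equality in \eqref{WE2}.

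\subsection{Attainment of the initial data}
By \eqref{energy}, \eqref{A4} and \eqref{Cw}, for every $t$,
\[
0\le\limsup_{k\to\infty}\int_{Q_t}\nu^k|\bD\bv^k|^2\le\varepsilon(t):=\tfrac12\|\bv_0\|_2^2-\tfrac12\|\bv(t)\|_2^2+C_g|\partial\Omega|\,t .
\]
Since $\bv(t)\rightharpoonup\bv_0$ as $t\to0+$, the inequality $\varepsilon(t)\ge0$ forces $\bv(t)\to\bv_0$ in $L^2(\Omega)$, and then $\varepsilon(t)\to0$. For $k>1/t$, the cells that meet $Q_t$ lie in $Q_{2t}$. Hence
\begin{equation}\label{F0}
\limsup_{k\to\infty}\int_{Q_t}F^k\le\varepsilon(2t)\to0\qquad\text{as }t\to0+.
\end{equation}

Now let $u$ stand for $b$ or $\omega$, and fix $\phi\in\mathcal D(\Omega)$. Apply \eqref{key} to $u^k$ with $\lambda=1$ and $\ell=u^k_\Gamma+\phi$. The corresponding functions $R^k$ are uniformly integrable on $Q$. Indeed, $\ell$ is uniformly bounded, the sequences $\partial_tu^k_\Gamma$, $|\bw^k|^2$ and $|\nabla u^k_\Gamma|^2$ converge in $L^1(Q)$, and the last term of $R^k$ is controlled by \eqref{muell} or \eqref{muom}. For a.a.\ $t$ we have $u^k(t)\to u(t)$ in $L^1(\Omega)$. Letting first $k\to\infty$ and then $t\to0+$, and using \eqref{F0}, we find
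\[
\esslimsup_{t\to0+}\int_\Omega\Psi_1\big(u(t)-u_\Gamma(t)-\phi\big)\le\|u_0-u_\Gamma(0)-\phi\|_1 .
\]
The function $\Psi_1$ is $1$-Lipschitz and $u_\Gamma\in\mathcal C([0,T];L^1(\Omega))$, so
\[
\esslimsup_{t\to0+}\int_\Omega\Psi_1(u(t)-u_0)\le2\|u_0-u_\Gamma(0)-\phi\|_1 .
\]
The right-hand side can be made arbitrarily small by the choice of $\phi$. By \eqref{Psi}, $u(t)\to u_0$ in $L^1(\Omega)$ as $t\to0+$ outside a null set of times, on which we redefine $u(t):=u_0$. For the bounded function $\omega$ the convergence also holds in $L^2(\Omega)$. This gives \eqref{init}, and Theorem~\ref{TH} is proved. \qed

\end{document}
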